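# Coherent exchangeable-output definitions of cyclic operad

Claude

*Autonomous unpublished manuscript*

**Abstract.** Obradović proved that the entries-only and exchangeable-output definitions of cyclic operad agree for constant-free operads of sets. We extend this equivalence to every symmetric monoidal ∞-category, allowing constants and colours. Her five axioms turn out to be level 2 of a tower of coherence data. Level $n+1$ suffices in every $n$-category, and this bound is optimal for every $n$. As an application of the tower, we show that the unframed little $d$-discs operad, with its nullary operation, is equivalent to a cyclic operad if and only if $d=1$ or $d=3$.

## Introduction

The cyclic operads of Getzler and Kapranov [GK95] can be presented in two ways. In the *entries-only* presentation, an operation has a finite set of entries, none of them distinguished. In the *exchangeable-output* presentation, one starts from an operad $\mathcal O$ and adds a map $D:\partial\mathcal O\to\partial\mathcal O$ on its derivative, which swaps an input with the output and obeys five axioms (D0)–(D4). The main theorem of Obradović [Obr17, Theorem 3], which builds on Lamarche's descent for species, says that the two presentations give equivalent categories of constant-free cyclic operads of sets.

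Several extensions are known. Drummond-Cole and Hackney [DCH21] treat colours and constants for strict cyclic operads. Curien and Obradović [CO17] lift the equivalence to categorified cyclic operads. In homotopy theory, cyclic operads have instead been described through a second object, a right module over the underlying operad. This is due to Willwacher [Wil24] for dg operads, to Barkan and Steinebrunner for ∞-operads (see [Ste25, §4.3]), and to Arakawa, Carmona and Pratali [ACP26] in any symmetric monoidal ∞-category.

Here we bring the exchangeable-output presentation itself to the generality of [ACP26], and we determine how much coherence it needs. We define *exchanges of level $m$* on an operad, for $m\le\infty$. Theorem 1, our main result, compares them with entries-only cyclic operads as in Table 1.

| Ambient symmetric monoidal category | Sufficient level | Insufficient in general |
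|---|---|---|
| ordinary category | 2, that is, (D0)–(D4) | 1 |
| $n$-category | $n+1$ | $n$ |
| ∞-category | ∞ | every finite level |

*Table 1. The coherence needed to recover a cyclic operad.*

The finite levels also give obstructions to the existence of cyclic structures. Budney [Bud08] showed that the framed little discs operads are equivalent to cyclic operads. The unframed operad $E_d$ is not cyclic for even $d\geq 2$, because its homology is not [GK95, Proposition 3.18]. We know of no earlier result for odd $d\ge3$. Theorem 2 settles every dimension: an exchange of level 3 on $E_d$ forces $d\in\{1,3\}$, and $E_3$ does have a strict cyclic model.

Section 1 introduces marked trees. Section 2 gives the two definitions and identifies level 2 with the axioms of [Obr17]. Theorem 1 is proved in Section 3, and Theorem 2 in Section 4.

**Notation and conventions.** We write $\mathcal S$ for the ∞-category of spaces, with its cartesian product, and $\mathcal V$ for a symmetric monoidal ∞-category. No limits or colimits are assumed to exist in $\mathcal V$. For $n\ge1$, an *$n$-category* is an ∞-category whose mapping spaces are $(n-1)$-truncated. We put $[k]=\{0,\dots,k\}$, and $\Delta_{\le m}\subset\Delta$ is the full subcategory on the $[k]$ with $k\le m$.

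For a coloured operad of sets $\mathbf P$, we write $\mathbf P^\otimes$ for its category of operators and $\mathrm{Alg}_{\mathbf P}(\mathcal V)$ for its ∞-category of algebras. We use two standard descriptions.

* $\mathrm{Alg}_{\mathbf P}(\mathcal V)\simeq\mathrm{Fun}^\otimes(\mathrm{Env}\,\mathbf P,\mathcal V)$ [HA, §2.2.4]. The objects of $\mathrm{Env}\,\mathbf P$ are finite lists of colours. A morphism $(c_i)\to(c'_j)$ is a function $f$ on indices together with operations $(c_i)_{f(i)=j}\to c'_j$.
* $\mathrm{Alg}_{\mathbf P}(\mathcal S)$ is the ∞-category of functors $\mathbf P^\otimes\to\mathcal S$ that send each list to the product of the values on its members [HA, §2.4.2].

## 1. Trees with marked legs

### 1.1. The category of trees

A *tree* is a finite connected graph without cycles, whose edges may have loose ends, and which has at least one loose end. We allow the tree $\eta$ with one edge and no vertex. An *arc* is an edge with a direction, and $\bar a$ is the reverse of the arc $a$. The *entries* of a vertex $v$ are the arcs leaving it; they form a set $X_v$. The *legs* of $T$ are the arcs directed to a loose end; they form a non-empty set $L(T)$. Thus $\eta$ has two legs.

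A *subtree* is either a single edge, or a non-empty connected set of vertices with all incident edges. An arc $a$ *points to* a leg $\ell$ if some path without backtracking begins with $a$ and ends with $\ell$, where $a=\ell$ is allowed. Uniqueness of paths gives the following property.

> **(P)** If $T'$ is a subtree of $T$ and $\ell\in L(T)$, then exactly one leg of $T'$ points to $\ell$.

Let $\mathbf U$ be the category of trees of [DH25, §4]. A morphism $\varphi:R\to T$ is a map of arcs, commuting with reversal, that sends each $X_v$ bijectively onto the legs of a subtree $T_v$. The $T_v$ assemble into a subtree of $T$ with legs $\varphi(L(R))$. By (P), $L$ is therefore a functor $\mathbf U^{op}\to\mathbf{Set}$.

Let $\mathbf U_k$ be the category of trees $T$ equipped with an element of $L(T)^{[k]}$, with the morphisms that respect these marks. In particular, $\mathbf U_0$ is the category of rooted trees. That forgetting the root is a discrete fibration is well known; see [Hac24].

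### 1.2. Operads of trees

Let $\mathbf C$ be the usual coloured operad of unrooted trees. Its colours are the non-empty finite sets. An operation $(X_1,\dots,X_r)\to Y$ is an isomorphism class of trees $T$ with numbered vertices $v_1,\dots,v_r$ and bijections $X_i\cong X_{v_i}$ and $Y\cong L(T)$. Composition substitutes trees into vertices.

**Definition 1.1.** The colours of $\mathbf C_k$ are the pairs $(X,x)$ with $x\in X^{[k]}$. An operation $((X_i,x_i))_i\to(Y,y)$ is an operation $(X_i)_i\to Y$ of $\mathbf C$ in which $x_i(j)$ points to $y(j)$ for all $i$ and $j$.

Thus $\mathbf C_k$ is the $(k+1)$-fold fibre product of $\mathbf C_0$ over $\mathbf C$. Deleting and repeating marks makes $\mathbf C_\bullet$ a simplicial object augmented over $\mathbf C$. We write $p_j:\mathbf C_k\to\mathbf C_0$ for the map that keeps the $j$-th mark.

There are functors
$$\nu_k:\mathbf U_k^{op}\to\mathbf C_k^\otimes,\qquad T\mapsto (X_v)_v,$$
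compatible with the simplicial structure, where the marks on $X_v$ are given by (P). A morphism $R\to T$ is sent to the operator that composes along each $T_v$ and discards the remaining vertices of $T$.

## 2. Cyclic operads

### 2.1. Entries-only definition

**Definition 2.1 (entries-only).** We put $\mathrm{Cyc}(\mathcal V)=\mathrm{Alg}_{\mathbf C}(\mathcal V)$.

In an ordinary category, this is the standard description by trees of the componential definition with operations ${}_x\circ_y$ and units $\mathrm{id}_{x,y}$. A cyclic operad $\mathcal C$ has no value on $\emptyset$, since its underlying operad could not record such a value. Accordingly, two operations with one entry each are not composed. These are the *positive* cyclic operads of [DCH21]. The constant-free cyclic operads of [Obr17] are the objects of $\mathrm{Cyc}(\mathbf{Set})$ that are empty on singletons.

Algebras over $\mathbf C_0$ are operads in $\mathcal V$, the value of an operad $\mathcal O$ at the colour $(X,x)$ being $\mathcal O(X\setminus x)$. Restriction along $\mathbf C_0\to\mathbf C$ sends $\mathcal C$ to its underlying operad $\partial\mathcal C$, where $\partial\mathcal C(X)=\mathcal C(X\sqcup\{*\})$.

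### 2.2. Exchangeable-output definition

**Definition 2.2 (exchangeable-output).** For $0\le m\le\infty$, we put
$$\mathrm{Ex}_m(\mathcal V)=\lim_{[k]\in\Delta_{\le m}}\mathrm{Alg}_{\mathbf C_k}(\mathcal V).$$
An *exchange of level $m$* on an operad $\mathcal O\in\mathrm{Ex}_0(\mathcal V)$ is a lift of $\mathcal O$ to $\mathrm{Ex}_m(\mathcal V)$.

An exchange involves no objects beyond those of $\mathcal O$. Its $k$-th term is equivalent to $p_0^*\mathcal O$, which on colours with distinct marks is the iterated derivative $\partial^k\mathcal O$. Level 1 provides an equivalence $\theta:p_0^*\mathcal O\to p_1^*\mathcal O$ that changes the output. Level 2 provides a homotopy between two successive changes and a single one. Level 3 makes these homotopies compatible on a tetrahedron, and so on. The augmentation induces functors $\partial:\mathrm{Cyc}(\mathcal V)\to\mathrm{Ex}_m(\mathcal V)$.

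To compare this with [Obr17], let $\mathcal V$ be an ordinary category and let $D:\partial\mathcal O\to\partial\mathcal O$ be a natural transformation. For distinct $x,y\in X$, the component $D_{X\setminus\{x,y\}}$ gives, after renaming, a morphism
$$\theta_{xy}:\mathcal O(X\setminus x)\to\mathcal O(X\setminus y).$$
Let $\mathtt{ex}$ be the automorphism of $\partial\partial\mathcal O$ that swaps the two added points. We state Obradović's axioms in components, using elements as shorthand for equalities of morphisms. Here $x\ne a$ lie in $X$, $b\in Y$, $f\in\mathcal O(X\setminus x)$ and $g\in\mathcal O(Y\setminus b)$.

* **(D0)** $\theta_{xy}(\mathrm{id}_y)=\mathrm{id}_x$.
* **(D1)** $D^2=\mathrm{id}$.
* **(D2)** $(\partial D\circ\mathtt{ex})^3=\mathrm{id}$.
* **(D3)** $\theta_{xy}(f\circ_ag)=\theta_{xy}(f)\circ_ag$, for $y\in X\setminus\{x,a\}$.
* **(D4)** $\theta_{xy}(f\circ_ag)=\theta_{by}(g)\circ_b\theta_{xa}(f)$, for $y\in Y\setminus b$.

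**Lemma 1.** *If $\mathcal V$ is an ordinary category, then $\mathrm{Ex}_2(\mathcal V)$ is equivalent to the category of pairs $(\mathcal O,D)$ satisfying (D0)–(D4).*

*Proof.* A limit of ordinary categories over $\Delta_{\le2}$ is the classical category of descent data. An object is thus an operad $\mathcal O$ with an isomorphism of $\mathbf C_1$-algebras $\theta:p_0^*\mathcal O\to p_1^*\mathcal O$ whose components satisfy
$$\theta_{yz}\theta_{xy}=\theta_{xz}\qquad(x,y,z\in X).\tag{1}$$
The instances of (1) with $x=y$ or $y=z$ say exactly that $\theta_{xx}=\mathrm{id}$.

A tree with at least three vertices is obtained by substituting a two-vertex tree into a smaller tree, and (P) supplies the intermediate marks. Hence $\theta$ is a morphism of algebras if and only if it commutes with the trees having at most two vertices.

* The tree $\eta$ gives (D0).
* One-vertex trees say that the $\theta_{xy}$ are natural in bijections. Equivalently, those with $x\ne y$ come from a unique natural transformation $D$.
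* A two-vertex tree gives no condition if the two marks coincide. It gives (D3) if they are distinct legs at the same vertex, and (D4) if they are at different vertices.

The instances of (1) with $x=z\ne y$ are (D1), which also makes $\theta$ invertible.

Finally, let $x,y,z$ be distinct. Let $\iota_{xyz}:\mathcal O(X\setminus x)\to\partial\partial\mathcal O(X\setminus\{x,y,z\})$ be the renaming that puts $y$ in the place on which $\partial D$ acts. Then $\iota_{yzx}\theta_{xy}=\mathtt{ex}\circ\partial D\circ\iota_{xyz}$. Applying this three times gives
$$\iota_{xyz}\,\theta_{zx}\theta_{yz}\theta_{xy}=(\mathtt{ex}\circ\partial D)^3\,\iota_{xyz}.$$
Since $\mathtt{ex}\circ\partial D$ is conjugate to $\partial D\circ\mathtt{ex}$, the remaining instances of (1) are equivalent to (D2), given (D1).

In both categories, the morphisms are the operad maps commuting with all $\theta_{xy}$. ∎

**Remark 2.3.** Given a map of coloured operads of sets $\mathbf P\to\mathbf C$, put $\mathbf P_k=\mathbf P\times_{\mathbf C}\mathbf C_k$, and define $\mathrm{Ex}_m^{\mathbf P}(\mathcal V)$ using $\mathbf P_k$ in place of $\mathbf C_k$. This covers the usual variants. Labelling arcs by a set with involution gives coloured cyclic operads, planar trees give non-symmetric ones, and omitting $\eta$ gives those without units.

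## 3. The equivalence

### 3.1. Descent and truncation

We record two facts of general descent theory in the form that we need.

**Lemma 2.** *Let $E\to B$ be a functor of small categories that is surjective on chains of $p$ composable arrows, for every $p\ge0$. Let $E_k$ be the strict $(k+1)$-fold fibre product of $E$ over $B$. Then $B$ is the colimit of $E_\bullet$ in $\mathrm{Cat}_\infty$.*

*Proof.* For fixed $p$, the simplicial set $k\mapsto N_p(E_k)$ is the Čech nerve of the surjection of sets $N_p(E)\to N_p(B)$. Its colimit in $\mathcal S$ is therefore $N_p(B)$. So $N(B)$ is the colimit of the $N(E_k)$ in simplicial spaces. The localisation from simplicial spaces to $\mathrm{Cat}_\infty$ preserves colimits, and it sends the levelwise discrete nerve of a category to that category [JT07]. ∎

**Lemma 3.** *(a) For a simplicial set $Z$, the colimit in $\mathcal S$ of its restriction to $\Delta_{\le m}^{op}$ is $|\mathrm{sk}_mZ|$.*

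*(b) If $W^\bullet$ is a cosimplicial diagram of $n$-categories and $m\ge n+1$, then $\lim_\Delta W\to\lim_{\Delta_{\le m}}W$ is an equivalence.*

*Proof.* (a) We may replace $Z$ by $\mathrm{sk}_mZ$. The natural map from the colimit to $|Z|$ is an equivalence for $Z=\Delta^j$ with $j\le m$, since both sides are contractible. Both sides preserve coproducts and send pushouts along monomorphisms to homotopy pushouts. Induction over the skeleta finishes the proof.

(b) The functors $\mathrm{Map}(\Delta^i,-)$, $i=0,1$, preserve limits and jointly detect equivalences. They send $n$-categories to $n$-truncated spaces. So we may assume that $W$ is a diagram of $n$-truncated spaces.

We have $\lim_{\Delta_{\le m}}W=\mathrm{Map}(J,W)$, where $J:\Delta\to\mathcal S$ is the left Kan extension of the point from $\Delta_{\le m}$. By (a), $J^k\simeq|\mathrm{sk}_m\Delta^k|$, which is $n$-connected. Hence $\tau_{\le n}J\simeq*$, and $\mathrm{Map}(J,W)\simeq\mathrm{Map}(*,W)=\lim_\Delta W$. ∎

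### 3.2. The main theorem

**Theorem 1.** *Let $\mathcal V$ be a symmetric monoidal ∞-category.*

*(a) The functor $\partial:\mathrm{Cyc}(\mathcal V)\to\mathrm{Ex}_\infty(\mathcal V)$ is an equivalence.*

*(b) If $\mathcal V$ is an $n$-category, then $\partial:\mathrm{Cyc}(\mathcal V)\to\mathrm{Ex}_m(\mathcal V)$ is an equivalence for all $m\ge n+1$.*

*(c) For every $n\ge1$, the functor $\partial:\mathrm{Cyc}(\mathcal V)\to\mathrm{Ex}_n(\mathcal V)$ fails to be essentially surjective when $\mathcal V$ is the $n$-category of $(n-1)$-truncated spaces, and when $\mathcal V=\mathcal S$.*

*Parts (a) and (b) hold more generally for $\mathrm{Alg}_{\mathbf P}(\mathcal V)\to\mathrm{Ex}^{\mathbf P}_m(\mathcal V)$, with $\mathbf P$ as in Remark 2.3.*

*Proof.* **[the equivalence]** The category $\mathrm{Env}\,\mathbf P_k$ is the strict $(k+1)$-fold fibre product of $\mathrm{Env}\,\mathbf P_0$ over $\mathrm{Env}\,\mathbf P$. Take a chain $c_0\to\dots\to c_p$ in $\mathrm{Env}\,\mathbf P$. The list $c_p$ lifts to $\mathrm{Env}\,\mathbf P_0$, because the colours of $\mathbf C$ are non-empty. By (P), a lift of the target of a morphism determines a lift of the morphism. Working backwards, we lift the whole chain.

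By Lemma 2, $\mathrm{Env}\,\mathbf P$ is the colimit of $\mathrm{Env}\,\mathbf P_\bullet$ in $\mathrm{Cat}_\infty$. This augmented diagram consists of symmetric monoidal functors. The forgetful functor from symmetric monoidal ∞-categories to $\mathrm{Cat}_\infty$ is conservative and preserves sifted colimits [HA, §§3.2.2–3.2.3]. So the diagram is also a colimit of symmetric monoidal ∞-categories.

The functor $\mathrm{Fun}^\otimes(-,\mathcal V)$ turns such colimits into limits, since
$$\mathrm{Map}(K,\mathrm{Fun}^\otimes(-,\mathcal V))\simeq\mathrm{Map}^\otimes(-,\mathrm{Fun}(K,\mathcal V))$$
for every ∞-category $K$. Hence $\mathrm{Alg}_{\mathbf P}(\mathcal V)\simeq\lim_\Delta\mathrm{Alg}_{\mathbf P_\bullet}(\mathcal V)$, which is (a).

**[level $n+1$ suffices]** If $\mathcal V$ is an $n$-category, so are $\mathcal V^\otimes$ and the full subcategory $\mathrm{Alg}_{\mathbf P_k}(\mathcal V)$ of $\mathrm{Fun}_{\mathrm{Fin}_*}(\mathbf P_k^\otimes,\mathcal V^\otimes)$. So (b) follows from (a) and Lemma 3(b).

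**[level $n$ does not]** Let $\mathbf C'_k\subset\mathbf C_k$ be the full suboperad on the colours $(X,x)$ with $|X|=2$. Let $G_k$ be its groupoid of unary operations, that is, of bijections preserving the marks. The diagram $G_\bullet$ is augmented over the groupoid of two-element sets, which is $B\mathbb Z/2$. Each $G_k$ is equivalent to the set $(\mathbb Z/2)^{k+1}/(\mathbb Z/2)$, and these sets form the nerve of $\mathbb Z/2$, whose $n$-skeleton is $\mathbb{RP}^n$. By Lemma 3(a),
$$\lim_{\Delta_{\le n}}\mathrm{Fun}(G_\bullet,\mathcal S)\simeq\mathrm{Fun}(\mathbb{RP}^n,\mathcal S).\tag{2}$$

For a category or ∞-category $G$, let $G^\sqcup$ be the operad in which an operation $(c_i)_i\to c$ is a family of morphisms $c_i\to c$ [HA, §2.4.3]. The operations of $\mathbf C_k'$ are linear trees, in which each entry points to exactly one leg. This defines maps $\mathbf C'_k\to G_k^\sqcup$.

For a Kan complex $F$, put $F^\natural=F\sqcup\{0,1\}$. A family of maps $f_i:F_i\to F$ induces a map $\prod_iF_i^\natural\to F^\natural$ as follows. The tuple $(1,\dots,1)$ goes to $1$. A tuple whose only coordinate different from $1$ is some $u\in F_i$ goes to $f_i(u)$. All other tuples go to $0$. This rule is simplicial, equivariant and strictly compatible with composition, so it defines a map of ∞-operads $\mathcal S^\sqcup\to\mathcal S^\times$.

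Combining these maps gives functors $\mathrm{Fun}(G_k,\mathcal S)\to\mathrm{Alg}_{\mathbf C'_k}(\mathcal S)$, natural in $[k]$. A tree whose vertices all have two entries has two legs. So every morphism of $\mathbf C_k^\otimes$ with source in $(\mathbf C'_k)^\otimes$ has its target there, and extension by $\emptyset$ identifies $\mathbf C'_k$-algebras with the $\mathbf C_k$-algebras that are empty on the other colours. By (2), each local system $F:\mathbb{RP}^n\to\mathcal S$ therefore yields an object $A_F\in\mathrm{Ex}_n(\mathcal S)$, whose restriction to $G_\bullet$ is $F^\natural$.

Fix $t_0\in\mathbb{RP}^n$, and let $F(t)$ be the $(n-1)$-truncation of the space of paths from $t_0$ to $t$. All values of $A_F$ are then $(n-1)$-truncated.

Suppose that $A_F\simeq\partial\mathcal C$. Then $F^\natural$ is pulled back along a map $\mathbb{RP}^n\to B\mathbb Z/2$, so it becomes constant on the double cover $q:S^n\to\mathbb{RP}^n$. Hence the connecting map
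$$\pi_n(\mathbb{RP}^n)\to\pi_{n-1}(F^\natural(t_0)),$$
based at the constant path, sends $[q]$ to the base point. By the choice of $F$, however, this map is injective, and $[q]\ne0$. This contradiction proves (c). ∎

**Corollary 1.** *In every ordinary symmetric monoidal category, entries-only cyclic operads are equivalent to operads equipped with a transformation $D$ satisfying (D0)–(D4).*

This is Theorem 1(b) for $n=1$, combined with Lemma 1. Taking $\mathcal V=\mathbf{Set}$ and restricting to $\mathcal O(\emptyset)=\emptyset$ recovers [Obr17, Theorem 3], once the algebraic definitions are written in components as in [Obr17, §2.2 and Theorem 1].

## 4. Exchanges on the little discs

Fix $d\ge1$, and let $H$ be the open unit ball in $\mathbb R^d\subset S^d=\mathbb R^d\cup\{\infty\}$. For a topological group $M$ acting on $S^d$, put
$$\mathcal O_M(X)=\{(g_x)\in M^X:\text{ the }g_xH\text{ are pairwise disjoint and contained in }H\}.$$
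Multiplication in $M$ makes this an operad. The little discs operad is $E_d=\mathcal O_A$, where $A$ is the group of maps $u\mapsto ru+c$ with $r>0$ and $c\in\mathbb R^d$. Note that $E_d(\emptyset)$ is a point.

### 4.1. Marked trees and powers of the sphere

We use Lurie's Seifert–van Kampen theorem [HA, Theorem A.3.1]. It concerns a functor $U$ from a small category to the open subsets of a space $Z$. If, for each $z\in Z$, the full subcategory of objects $c$ with $z\in U(c)$ is weakly contractible, then $\operatorname{hocolim}U\to Z$ is a weak equivalence.

**Lemma 4.** *Let $Y$ be a small diagram of topological spaces, $Z$ a space, and $P\subset Y\times Z$ a subdiagram of open subsets. Let $P_z$ be the diagram of fibres over $z\in Z$. If every $\operatorname{hocolim}P_z$ is weakly contractible, then $\operatorname{hocolim}P\to Z$ is a weak equivalence.*

*Proof.* For a singular simplex $\sigma:\Delta^q\to Y(c)$, put
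$$U(c,\sigma)=\{z:\sigma(\Delta^q)\times\{z\}\subset P(c)\}.$$
This set is open by compactness, and $U$ is a functor on the category of elements of $(c,[q])\mapsto\mathrm{Sing}_qY(c)$. The objects with $z\in U(c,\sigma)$ form the category of elements of $(c,[q])\mapsto\mathrm{Sing}_qP_z(c)$, whose classifying space is $\operatorname{hocolim}P_z$. So $\operatorname{hocolim}U\to Z$ is a weak equivalence.

Now compute $\operatorname{hocolim}U$ by first fixing $c$. This gives the diagonal of the bisimplicial set $q\mapsto\coprod_\sigma\mathrm{Sing}\,U(c,\sigma)$. Its $q$-simplices are the pairs $(\sigma,\tau)$ with $\sigma(\Delta^q)\times\tau(\Delta^q)\subset P(c)$. By compactness, these are the singular simplices of $P(c)$ that lie in a product of open sets contained in $P(c)$. Such products cover $P(c)$. By the theorem on small simplices [HA, §A.3], the inclusion of the diagonal into $\mathrm{Sing}\,P(c)$ is a weak equivalence. It is natural in $c$ and commutes with the maps to $\mathrm{Sing}\,Z$. ∎

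Let $N:\mathbf U_0^{op}\to\mathcal S$ be the composite of $\nu_0$ with the algebra $E_d$. Thus $N(T)=\prod_vE_d(\text{inputs of }v)$.

**Lemma 5.** *There is an equivalence, natural in the finite set $I$,*
$$\operatorname*{colim}_{T\in\mathbf U_0^{op}}\,N(T)\times L(T)^I\ \simeq\ (S^d)^I.$$

*Proof.* **[systems of balls]** Let $\mathrm{Bal}(T)$ be the space of assignments $b$ of an open Euclidean ball $b_e\subset\mathbb R^d$ to each edge $e$ of $T$, such that at each vertex the input balls are pairwise disjoint and lie in the output ball. Restriction along morphisms makes $\mathrm{Bal}$ a functor on $\mathbf U_0^{op}$. Rescaling the output ball of each vertex to $H$ gives a natural map $\mathrm{Bal}(T)\to N(T)$. It is a weak equivalence, because adding the root ball gives a homeomorphism $\mathrm{Bal}(T)\cong N(T)\times A$.

For an arc $a$ on the edge $e$, put $b^a=b_e$ if $a$ is directed away from the root, and $b^a=S^d\setminus\overline{b_e}$ otherwise. The balls of distinct legs are disjoint, and
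$$b^\ell\subset b^a\quad\text{whenever }a\text{ points to the leg }\ell.\tag{3}$$
It follows that
$$P(T)=\{(b,\ell,z)\in\mathrm{Bal}(T)\times L(T)^I\times(S^d)^I: z_i\in b^{\ell_i}\text{ for all }i\}$$
is a subdiagram of open subsets. Its projection to $\mathrm{Bal}(T)\times L(T)^I$ is a bundle with contractible fibres. Everything is natural in $I$, so it suffices to show that $\operatorname{hocolim}P\to(S^d)^I$ is a weak equivalence. We apply Lemma 4.

**[the fibres]** Fix $z$ and put $F=\{\infty\}\cup\{z_i:i\in I\}$. Since $b$ and $z_i$ determine $\ell_i$, the fibre $P_z(T)$ is
$$Q(T)=\{b\in\mathrm{Bal}(T):F\subset\textstyle\bigcup_{\ell\in L(T)}b^\ell\}.$$
For $x\in F\setminus\{\infty\}$, let $K_x^\varepsilon$ be the closed ball of radius $\varepsilon$ about $x$. Let $K^\varepsilon_\infty=\{|u|\ge1/\varepsilon\}\cup\{\infty\}$. We take $\varepsilon$ small enough for these sets to be pairwise disjoint.

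Let $Q_\varepsilon(T)$ consist of the $b$ for which each $K^\varepsilon_x$ lies in the ball of some leg. These are open subdiagrams, which increase to $Q$ as $\varepsilon\to0$. So $\operatorname{hocolim}Q$ is the filtered colimit of the $\operatorname{hocolim}Q_\varepsilon$, and it is non-empty because $Q(\eta)$ is. It remains to show that
$$\operatorname{hocolim}Q_\varepsilon\to\operatorname{hocolim}Q_{\varepsilon/2}\tag{4}$$
is homotopic to a constant map.

**[the contraction]** We use a décalage argument, in the spirit of [ACM19]. Let $\mathbf Q_{\varepsilon,q}$ be the category of elements of the presheaf $\mathrm{Sing}_qQ_\varepsilon$ on $\mathbf U_0$. Then $\operatorname{hocolim}Q_\varepsilon$ is the realisation of $q\mapsto B\mathbf Q_{\varepsilon,q}$. An object $(T,\sigma)$ determines a map $F\to L(T)$, sending $x$ to the leg whose ball contains it. This leg does not vary over $\Delta^q$, which is connected.

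Form $T^+$ by placing a new vertex at the loose end of each leg $\ell$, with one new leg for each $x\in F$ sent to $\ell$. Thus $L(T^+)=F$, and we take $\infty$ as the root. A leg that receives no point is capped by a vertex without inputs. Extend $\sigma$ to $\sigma^+$ by letting the ball of the new leg $x$ be constantly the interior of $K_x^\varepsilon$. The conditions at the new vertices hold by the definition of $Q_\varepsilon$, and $(T^+,\sigma^+)$ belongs to $\mathbf Q_{\varepsilon/2,q}$.

A morphism $\varphi:(R,\varphi^*\sigma)\to(T,\sigma)$ extends to a map of arcs $\varphi^+$ by the identity on $F$. To see that $\varphi^+:R^+\to T^+$ is a morphism, consider the new vertex at a leg $\ell$ of $R$. Its entries are $\bar\ell$ and the points $x\in F\cap b^{\varphi(\ell)}$. By (P) and (3), these points are exactly the legs of $T^+$ to which $\varphi(\ell)$ points. So the entries map bijectively onto the legs of the subtree formed by all vertices of $T^+$ beyond $\varphi(\ell)$.

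We obtain a functor $(-)^+:\mathbf Q_{\varepsilon,q}\to\mathbf Q_{\varepsilon/2,q}$. Let $C_F$ be the one-vertex tree with legs $F$, and let $\kappa$ be the constant simplex given by the interiors of the $K^\varepsilon_x$. There are natural morphisms
$$(T,\sigma)\longrightarrow(T^+,\sigma^+)\longleftarrow(C_F,\kappa).$$
The first is the subtree inclusion, and the second is the identity on legs. They commute with the simplicial operators in $q$, so they give a homotopy from (4) to a constant map. ∎

### 4.2. The cyclic dimensions

**Theorem 2.** *For $d\ge1$, the following are equivalent.*

1. *$d=1$ or $d=3$.*
2. *$E_d$ is connected by weak equivalences of topological operads to the underlying operad of a topological cyclic operad.*
3. *$E_d$ admits an exchange of level $\infty$ in $\mathcal S$.*
4. *$E_d$ admits an exchange of level $3$ in $\mathcal S$.*

*Moreover, if $E_d$ admits an exchange of level $2$, then $d\in\{1,3,7\}$.*

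*Proof.* A topological cyclic operad defines an object of $\mathrm{Cyc}(\mathcal S)$, so 2 implies 3. Clearly 3 implies 4.

**[4 ⇒ 1, and the last assertion]** Suppose that $E_d$ has an exchange of level $m\ge2$. Composing with the $\nu_k$ gives a coherently compatible family of functors $N_k:\mathbf U_k^{op}\to\mathcal S$ for $k\le m$, with $N_0\simeq N$. Their colimits $B_k$ form a functor $B:\Delta_{\le m}^{op}\to\mathcal S$. For a non-empty $J\subset[k]$, write $B_J$ for its value on the ordered set $J$.

Fix $j\in[k]$. By compatibility, $N_k$ is the restriction of $N$ along the functor $\mathbf U_k^{op}\to\mathbf U_0^{op}$ that keeps the $j$-th mark. This functor is the discrete opfibration classified by $L^{[k]\setminus j}$. The same holds, compatibly, for each $J\subset[k]$ containing $j$. Lemma 5 therefore gives
$$B_J\simeq\operatorname{colim}\,(N\times L^{J\setminus j})\simeq(S^d)^{J\setminus j},$$
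and the face maps between these $B_J$ become projections. Consequently $B_0\simeq*$, $B_1\simeq S^d$, and
$$B_k\longrightarrow\prod_{i\ne j}B_{\{i,j\}}\quad\text{is an equivalence for every }j\in[k].\tag{5}$$

The case $k=2$, $j=1$ of (5) defines a multiplication
$$B_{\{0,1\}}\times B_{\{1,2\}}\xleftarrow{\ \simeq\ }B_2\longrightarrow B_{\{0,2\}}$$
on $S^d$. The two degeneracies $B_1\to B_2$ show that $B_0\to B_1$ is a two-sided unit up to homotopy. So $S^d$ is an H-space, and $d\in\{1,3,7\}$ by Adams [Ada60].

Now let $m\ge3$. Applying (5) with $j=2$ to both $B_3$ and $B_{\{0,1,2\}}$, and then the case just used, gives
$$B_3\simeq B_{\{0,1,2\}}\times B_{\{2,3\}}\simeq B_{\{0,1\}}\times B_{\{1,2\}}\times B_{\{2,3\}}.$$
Under this equivalence, both bracketings of the triple product are homotopic to the face map $B_3\to B_{\{0,3\}}$. So the multiplication is homotopy associative. By James [Jam57], $S^7$ has no such multiplication. Free homotopies suffice for both citations, since $S^d$ is simply connected for $d\ge2$.

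**[1 ⇒ 2]** The case $d=1$ is classical, but the proof covers both cases. We modify Budney's operad of conformal balls [Bud08], using the group structure of the sphere to remove the framings.

Identify $S^d$ by stereographic projection with the unit complex numbers or the unit quaternions, so that $H$ is a hemisphere. Let $\Gamma$ be the group of orientation-preserving Möbius transformations. It contains $A$ and the group $G\cong S^d$ of left translations. The element $\iota=-1\in G$ satisfies $\iota^2=1$ and $\iota H=S^d\setminus\overline H$.

Let $\Pi$ be the group of paths $\gamma:[0,1]\to\Gamma$ with $\gamma(0)\in G$, under pointwise multiplication. It acts on $S^d$ through $\gamma(1)$, and it contains $G$ as the constant paths. Put
$$\mathcal C(X)=\{(g_x)\in\Pi^X:\text{ the }g_xH\text{ are pairwise disjoint}\}/\Pi,$$
where $\Pi$ acts diagonally on the left.

Given a tree with an element of $\mathcal C(X_v)$ at each vertex, choose labels $g_a\in\Pi$ for all arcs, representing these elements and satisfying $g_{\bar a}=g_a\iota$. Since a tree is connected and has no cycles, such labels exist, and they are determined continuously by any one of them, which is arbitrary.

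If $a\ne a'$ are entries of one vertex, then $g_{a'}H$ is open and misses $g_aH$, so it lies in $g_{\bar a}H$. Thus the balls decrease along paths, and the balls of distinct legs are disjoint. Restricting the labels to the legs therefore defines a composite in $\mathcal C(L(T))$. This rule is compatible with substitution of trees, and for $\eta$ it gives the unit $[1,\iota]=[\iota,1]$. So $\mathcal C$ is a topological cyclic operad. Normalising the label of the output to $\iota$ identifies $\partial\mathcal C$ with $\mathcal O_\Pi$.

Let $A'\subset\Pi$ be the group of paths in $A$ that start at the identity. We claim that the maps of operads
$$E_d=\mathcal O_A\longleftarrow\mathcal O_{A'}\longrightarrow\mathcal O_\Pi$$
are weak equivalences. Since $A$ is contractible, $A'\to A$ is a trivial Serre fibration. The left map is, in each arity, a pullback of a power of it.

For the right map, let $\mathcal B\cong S^d\times(0,\pi)$ be the space of round open balls in $S^d$. The map $\Pi\to\mathcal B$, $g\mapsto gH$, is a Serre fibration, being the composite of the endpoint fibration $\Pi\to\Gamma$ and the bundle $\Gamma\to\mathcal B$. It is a weak equivalence, because both $G\to\Pi$ and $G\to\mathcal B$ are.

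Now $A$ embeds in $\mathcal B$ as the bounded balls, which include all balls contained in $H$. Recording the balls therefore gives a map of spaces $\mathcal O_\Pi(X)\to\mathcal O_A(X)$ that is a pullback of $\Pi^X\to\mathcal B^X$, hence a weak equivalence. Its composite with $\mathcal O_{A'}(X)\to\mathcal O_\Pi(X)$ is the left map. The claim follows by two-out-of-three. ∎

**Remark 4.1.** For odd $d\ge3$, the homology operads of the $E_d$ differ only by an even regrading. So homology cannot distinguish the cyclic case $d=3$ from the others. The obstruction above uses the nullary operation, in the construction of $T^+$. We make no non-existence claim for the constant-free part of $E_d$.

## Conclusion

The axioms (D0)–(D4) express descent along the map from rooted to unrooted trees. Their coherent form gives an exchangeable-output definition in every symmetric monoidal ∞-category, and in $n$-categories the least level that always suffices is $n+1$. On the little discs, levels 2 and 3 produce a multiplication on the sphere and an associating homotopy for it. We leave open whether $E_7$ admits an exchange of level 2.
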